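\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\st}{\; : \;}

\title{Metastability, Ces\`aro means, and Chang's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a bounded sequence of functions converges to $0$ pointwise with a uniform metastable bound, then some convex combinations of the functions are uniformly small. This is the combinatorial content of the metastable dominated convergence theorems of Tao and of Avigad, Dean, and Rute. In general the combinations cannot be taken to be arithmetic means. Whether they can be when the family is uncountable is equivalent to Fremlin's Problem DU. We prove that Chang's conjecture gives a positive answer for every family of size $\aleph_2$, so that Martin's Maximum gives a positive answer for the continuum. More precisely, under Chang's conjecture, a hereditary family that contains a fixed proportion of every finite subset of $\omega_2$ has homogeneous sets of all countable order types. The proof rests on a new partition theorem. Higher instances of Chang's conjecture, with Martin's axiom, yield uncountable homogeneous sets. We also show that the free subset property gives a positive answer, so that an $\omega$-Erd\H{o}s cardinal suffices to obtain one for the continuum.
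\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Let $(A_n)$ be a sequence of subsets of a set $X$, and suppose that each point of $X$ lies in only finitely many of them. Say that this happens with the \emph{uniform metastable bound} $M(F)$ if the following holds:
\begin{quote}
For every $F : \NN \to \NN$ and every $x \in X$, there is an $m \leq M(F)$ such that $x$ lies in none of the sets $A_n$ with $n \in [m,F(m)]$.
\end{quote}
Building on work of Tao \cite[Theorem A.2]{tao}, Avigad, Dean, and Rute \cite[Theorem 2.2]{adr} showed how to pass from $M$ and $\varepsilon > 0$ to a number $M'$ such that, for any probability measure $\mu$ on $X$ making the sets measurable, $\mu(A_n) < \varepsilon$ for some $n \leq M'$. The minimax theorem removes the measure from this statement: there are weights $w_n \geq 0$, with sum $1$, such that
\[
\sum_{n \leq M'} w_n \chi_{A_n}(x) < \varepsilon \quad \mbox{for every $x \in X$.}
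\]
Read this way, their theorem is a quantitative form of Pt\'ak's lemma \cite{ptak}. Pointwise metastability yields uniform smallness, provided that one averages.

The weights cannot, in general, be made equal. Let $X$ be Schreier's family \cite{schreier}, consisting of the empty set and the finite sets $x \subseteq \NN$ with $|x| \leq \min x + 1$, and let $A_n = \{x \st n \in x\}$. If $G(m) = \max(m,F(m)) + 1$, then $G^{F(0)+1}(0)$ is a uniform metastable bound. But the upper half of any finite set belongs to $X$, so the arithmetic mean of any finitely many of the functions $\chi_{A_n}$ is at least $1/2$ somewhere.

One may hope to do better by starting with more sets. Let $\FF$ be a family of finite subsets of a cardinal $\kappa$, and assume that it is \emph{hereditary}, that is, closed under subsets. A set is \emph{homogeneous} for $\FF$ if all its finite subsets belong to $\FF$, and $\FF$ is \emph{compact} if every homogeneous set is finite. As we explain in Section~\ref{convergence:section}, compactness amounts to the existence of a uniform metastable bound. The family is \emph{$\varepsilon$-filling} if every finite $t \subseteq \kappa$ has a subset $s \in \FF$ with $|s| \geq \varepsilon |t|$. This says that no arithmetic mean is uniformly less than $\varepsilon$. Say that $\kappa$ is a \emph{Fremlin cardinal} if the following holds:
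\begin{quote}
For every $\varepsilon > 0$, every $\varepsilon$-filling family on $\kappa$ has an infinite homogeneous set.
\end{quote}
Fremlin's Problem DU \cite{fremlin}, stated there for $\varepsilon = 1/2$, asks which cardinals have this property, and how large the homogeneous sets can be. The problem has consequences for the Banach--Saks property \cite{dk} and for vector integration \cite{apr}.

It is easy to see that a cardinal satisfying $\kappa \to (\omega)^{<\omega}_2$ is Fremlin; the least one is called the $\omega$-Erd\H{o}s cardinal. Fremlin \cite[Corollary 6D]{fremlin} used large cardinals to show that the continuum can have the property. Dodos and Kanellopoulos \cite{dk} proved that it holds for suitably definable families on the Cantor set. On the other hand, the continuum always carries compact families of any prescribed sublinear density \cite[Proposition 4B]{fremlin}, and every cardinal below the $\omega$-Erd\H{o}s cardinal carries a compact family that has arbitrarily large members inside every infinite set \cite{lat}. So the usual Ramsey methods do not apply to small cardinals. D\v{z}amonja \cite{dzamonja} records that it was not known whether a Fremlin cardinal must be a large cardinal; see also \cite{dp}.

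Our main result is that \emph{Chang's conjecture implies that $\aleph_2$ is a Fremlin cardinal}. In fact, it implies that every $\varepsilon$-filling family on $\omega_2$ has homogeneous sets of every countable order type. It follows that Martin's Maximum decides Problem DU for the continuum. The theorem holds for every instance $(\kappa,\lambda) \twoheadrightarrow (\lambda,{<}\lambda)$ of Chang's conjecture with $\lambda$ regular and uncountable, and the higher instances produce uncountable homogeneous sets under Martin's axiom. We also show that any cardinal with the free subset property is Fremlin. As a result, the continuum can be made Fremlin starting from an $\omega$-Erd\H{o}s cardinal. These are sufficient conditions; we do not determine the exact strength of the property.

The idea is to simulate weights by multiplicities. We look for an infinite set whose finite subsets can be replicated, in such a way that each of their elements is given any desired share of the resulting finite set. Since $\omega_2$ has no free sets of size three, the elements cannot be replicated one at a time. What we do instead is hold one coordinate fixed and replicate all the others. Chang's conjecture allows us to do this for each coordinate in turn. That is the partition theorem of Section~\ref{combinatorial:section}. In Section~\ref{filling:section} we apply it to filling families, and in Section~\ref{convergence:section} we derive the convergence theorems for Ces\`aro means.

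\section{A combinatorial fact}
\label{combinatorial:section}

By a \emph{coloring} of $\kappa$ we mean a function $c$ from finite tuples of elements of $\kappa$ to $\NN$. Let $a = (a_0,\ldots,a_m)$ be a tuple of distinct elements, and let $D_0,\ldots,D_m$ be positive integers. Say that a nonempty finite family $(x^\sigma)_{\sigma \in \Sigma}$ of tuples $x^\sigma = (x^\sigma_0,\ldots,x^\sigma_m)$ is a \emph{design for $a$ with degrees $D_0,\ldots,D_m$} if the following hold:
\begin{itemize}
\item $c(x^\sigma) = c(a)$ for every $\sigma$.
\item The sets $X_j = \{x^\sigma_j \st \sigma \in \Sigma\}$ are pairwise disjoint.
\item Each element of $X_j$ is equal to $x_j^\sigma$ for exactly $D_j$ values of $\sigma$.
\end{itemize}
In that case $|X_j| = |\Sigma|/D_j$, so the degrees prescribe the relative sizes of the sets $X_j$.

We begin with a situation in which designs are easy to find. Given a collection of finitary functions on $\kappa$, a set $A$ is \emph{free} if no $a \in A$ lies in the closure of $A \setminus \{a\}$. For an infinite cardinal $\mu$, the \emph{free subset property} $\Fr(\kappa,\mu)$ says that every countable collection of such functions has a free set of size $\mu$; see \cite{devlin,koepke}.

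\begin{proposition}
\label{free:prop}
Assume $\Fr(\kappa,\mu)$. For every coloring of $\kappa$ there is a set $A$ of size $\mu$ with the following property. Every tuple $(a_0,\ldots,a_m)$ of distinct elements of $A$ has a design with degrees $D_0,\ldots,D_m$, provided that $D_0 = 1$ and each $D_j$ divides $D_{j+1}$.
\end{proposition}

\begin{proof}
For each $m$ and $k$, let $R^{m,k}_0$ be the set of tuples $(z_0,\ldots,z_m)$ of color $k$. For $j < m$, let $R^{m,k}_{j+1}$ be the set of $(z_{j+1},\ldots,z_m)$ such that $(z_j,\ldots,z_m) \in R^{m,k}_j$ for infinitely many $z_j$. Fix countably many functions which, at each tuple outside $R^{m,k}_{j+1}$, list the finitely many such $z_j$. Let $A$ be free for all these functions.

Suppose that $a_0,\ldots,a_m$ are distinct elements of $A$ and that $c(a) = k$. By induction on $j$, we have $(a_j,\ldots,a_m) \in R^{m,k}_j$; for if this first failed at $j+1$, then $a_j$ would be the value of one of our functions at $(a_{j+1},\ldots,a_m)$. Now grow a tree, starting from the root $a_m$. Extend each tuple $(z_{j+1},\ldots,z_m) \in R^{m,k}_{j+1}$ obtained so far to $D_{j+1}/D_j$ tuples in $R^{m,k}_j$, each time using a value of $z_j$ that has not yet appeared. The resulting tuples in $R^{m,k}_0$ form the required design.
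\end{proof}

This argument is of no use on $\omega_2$. By Kuratowski's theorem, there are countably many binary functions on $\omega_2$ such that, among any three points, one is a value of one of the functions at the other two. With a suitable coloring, the tree then has no room to branch. We will see that designs exist all the same, with arbitrary degrees.

Let $\lambda < \kappa$ be a regular uncountable cardinal. Let $\CC(\kappa,\lambda)$ be the following statement:
\begin{quote}
For every countable collection of finitary functions from $\kappa$ to $\lambda$, there are a set $Y \subseteq \kappa$ of size $\lambda$ and an ordinal $\delta < \lambda$ such that all their values at tuples from $Y$ are less than $\delta$.
\end{quote}
This is a restatement, by means of Skolem functions, of the transfer principle $(\kappa,\lambda) \twoheadrightarrow (\lambda,{<}\lambda)$. In particular, $\CC(\omega_2,\omega_1)$ is Chang's conjecture; see \cite[Section 8]{kanamori}.

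\begin{theorem}
\label{design:thm}
Assume $\CC(\kappa,\lambda)$. For every coloring of $\kappa$ and every $\gamma < \lambda$, there is a sequence $(a_\xi)_{\xi < \gamma}$ of distinct elements of $\kappa$ with the following property. Whenever $\xi_0 < \cdots < \xi_m < \gamma$, the tuple $(a_{\xi_0},\ldots,a_{\xi_m})$ has a design with any prescribed degrees. If $\kappa = \lambda^+$, the sequence can be taken to be increasing.
\end{theorem}

Fix a regular cardinal $\theta > 2^\kappa$. Call $N \prec H(\theta)$ a \emph{Chang model} if $\kappa, \lambda \in N$, $|N| = |N \cap \kappa| = \lambda$, and $N \cap \lambda$ is an ordinal less than $\lambda$. The first lemma is standard.

\begin{lemma}
\label{model:lemma}
If $\CC(\kappa,\lambda)$ holds, then every $p \in H(\theta)$ belongs to a Chang model.
\end{lemma}

\begin{proof}
Expand $H(\theta)$ by a well-ordering and by constants for $p$, $\kappa$, and $\lambda$, so that it has definable Skolem functions. Restrict these functions to $\kappa$, replace values outside $\lambda$ by $0$, and apply $\CC(\kappa,\lambda)$. We obtain a set $Y \subseteq \kappa$ of size $\lambda$ whose Skolem hull $N'$ satisfies $\delta = \sup(N' \cap \lambda) < \lambda$.

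Let $N$ be the hull of $Y \cup \delta$. Any $\zeta \in N \cap \lambda$ has the form $h(\bar y, \bar \xi)$, where $h$ is definable, $\bar y$ is a tuple from $Y$, and the entries of $\bar\xi$ are less than some $\eta \in N' \cap \lambda$. Consider all the values $h(\bar y,\bar\xi') < \lambda$ in which the entries of $\bar\xi'$ are less than $\eta$. Since $\lambda$ is regular, their least strict upper bound is less than $\lambda$. It is definable from $\bar y$ and $\eta$, so it belongs to $N'$. Hence $\zeta < \delta$, and so $N \cap \lambda = \delta$.
\end{proof}

\begin{lemma}
\label{copy:lemma}
Let $N$ be a Chang model.
\begin{enumerate}
\item If $W \in N$ and $|W| \leq \lambda$, then $|W \cap N| < \lambda$.
\item Let $T \in N$ be a set of finite tuples of elements of $\kappa$, and suppose that some member of $T$ has no entry in $N$. Then for every $E \subseteq \kappa$ with $|E| < \lambda$, some member of $T$ has no entry in $E$.
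\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $W$ is nonempty, there is a surjection from $\lambda$ onto $W$ in $N$, and $W \cap N$ is the image of $N \cap \lambda$. If the conclusion of (2) fails, there is a set $E$ of size less than $\lambda$ that meets every member of $T$, and by elementarity we may take $E \in N$. Then $|E| \in N \cap \lambda$, so $|E| \subseteq N$, and therefore $E \subseteq N$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{design:thm}]
By recursion on $\xi < \gamma$ we choose Chang models $N_\xi$ and injections $y_\xi : \lambda \to N_\xi \cap \kappa$. Let $N_\xi$ contain the coloring $c$ and the sequence
\[
\langle (N_\eta \cap \kappa, y_\eta) \st \eta < \xi \rangle.
\]
Then $\xi \in N_\xi \cap \lambda$, so $\xi \subseteq N_\xi$, and each term of this sequence is an element of $N_\xi$. The set $W = \bigcup_{\eta < \xi} (N_\eta \cap \kappa)$ belongs to $N_\xi$ and has size at most $\lambda$. By Lemma~\ref{copy:lemma}(1), we can choose $y_\xi$ to have its range in $(N_\xi \cap \kappa) \setminus W$. If $\kappa = \lambda^+$, we first replace $W$ by the least ordinal that includes it, which again has size at most $\lambda$.

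Since $\lambda$ is regular, there is an $\alpha < \lambda$ such that no ordinal in the interval $[\alpha,\lambda)$ belongs to any $N_\xi$. Define
\[
a_\xi = y_\xi(\alpha).
\]
These points are distinct, and they increase with $\xi$ when $\kappa = \lambda^+$.

Now fix $\xi_0 < \cdots < \xi_m$ and degrees $D_0,\ldots,D_m$. To lighten the notation, write $N_j$, $y_j$, and $a_j$ in place of $N_{\xi_j}$, $y_{\xi_j}$, and $a_{\xi_j}$. Let $k = c(a_0,\ldots,a_m)$, and for $j \leq m+1$ put
\[
W_j = \kappa \cap \bigcup_{i < j} N_i, \qquad \Sigma_j = \prod_{j \leq i \leq m} \{0,\ldots,D_i - 1\}.
\]
Thus $\Sigma_{m+1}$ has one element. For $j \leq m$, the objects $c, y_0,\ldots,y_{j-1}$, and $W_j$ are elements of $N_j$, and the range of $y_j$ is contained in $N_j \setminus W_j$.

Say that a family $(x^\sigma)_{\sigma \in \Sigma_j}$ of $(m+1)$-tuples of color $k$ is a \emph{$j$-design} if it satisfies the following conditions:
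\begin{itemize}
\item[($P_j$)] There are distinct ordinals $\beta_\sigma \in [\alpha,\lambda)$, for $\sigma \in \Sigma_j$, such that $x^\sigma_i = y_i(\beta_\sigma)$ for all $i < j$.
\item[($Q_j$)] For $i \geq j$, no $x_i^\sigma$ belongs to $W_j$.
\item[($R_j$)] For $i,i' \geq j$, we have $x^\sigma_i = x^{\sigma'}_{i'}$ if and only if $i = i'$ and the sequences $\sigma$ and $\sigma'$ agree at every coordinate other than $i$.
\end{itemize}
The single tuple $(a_0,\ldots,a_m)$ is an $(m+1)$-design. By ($R_0$), a $0$-design is a design with degrees $D_0,\ldots,D_m$. So it suffices to construct a $j$-design from a $(j+1)$-design, for each $j \leq m$.

Let $(x^\sigma)_{\sigma \in \Sigma_{j+1}}$ be a $(j+1)$-design, with ordinals $\beta_\sigma$ as in ($P_{j+1}$), and put
\[
u_\sigma = x^\sigma_j = y_j(\beta_\sigma).
\]
The $u_\sigma$ are distinct elements of $N_j \setminus W_j$. Since there are finitely many of them, the family $(u_\sigma)$ is itself an element of $N_j$. Let $T$ be the set of all tuples
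\[
\big\langle (\zeta_\sigma)_{\sigma \in \Sigma_{j+1}}, \; (z^\sigma_i)_{\sigma \in \Sigma_{j+1},\, j < i \leq m} \big\rangle,
\]
with the entries listed in some fixed order, such that
\begin{itemize}
\item the $\zeta_\sigma$ are distinct ordinals less than $\lambda$;
\item the $z^\sigma_i$ lie in $\kappa \setminus W_j$, and exactly the equalities prescribed by ($R_{j+1}$) hold among them;
\item for every $\sigma$, the tuple
\begin{equation}
\label{line:eq}
\big(y_0(\zeta_\sigma),\ldots,y_{j-1}(\zeta_\sigma),\, u_\sigma,\, z^\sigma_{j+1},\ldots,z^\sigma_m\big)
\end{equation}
has color $k$.
\end{itemize}
This definition mentions neither $y_j$ nor $\alpha$. All its parameters lie in $N_j$, so $T \in N_j$.

Setting $\zeta_\sigma = \beta_\sigma$ and $z^\sigma_i = x^\sigma_i$ gives a member of $T$. None of its entries belongs to $N_j$: the $\beta_\sigma$ lie in $[\alpha,\lambda)$, and by ($Q_{j+1}$) the $x^\sigma_i$ with $i > j$ lie outside $W_{j+1}$, which includes $N_j \cap \kappa$. Hence Lemma~\ref{copy:lemma}(2) applies. Use it $D_j$ times in succession to choose members
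\[
\big\langle (\zeta^r_\sigma), (z_i^{r,\sigma}) \big\rangle \in T, \qquad r < D_j,
\]
each of which avoids the ordinals below $\alpha$, the points $u_\sigma$, and all the entries of the members chosen before it. For $(r,\sigma) \in \Sigma_j$, let $x^{(r,\sigma)}$ be the tuple (\ref{line:eq}) formed from the $r$th member.

These tuples have color $k$. The ordinals $\zeta^r_\sigma$ witness ($P_j$). Condition ($Q_j$) holds because neither the $u_\sigma$ nor the $z_i^{r,\sigma}$ belong to $W_j$. For ($R_j$), there are three cases. The $j$th entries of $x^{(r,\sigma)}$ and $x^{(r',\sigma')}$ are equal exactly when $\sigma = \sigma'$. A $j$th entry is never equal to a later one. Finally, for $i,i' > j$, we have $z_i^{r,\sigma} = z_{i'}^{r',\sigma'}$ exactly when $r = r'$, $i = i'$, and $\sigma$ and $\sigma'$ agree off the $i$th coordinate. So we have a $j$-design.
\end{proof}

The step of copying a configuration over one of its parts is borrowed from the partite amalgamation method of Ne\v{s}et\v{r}il and R\"odl \cite{nr}. Here the copies have to be found inside a given structure, and the difficulty is that the part being held fixed grows at each stage. Chang's conjecture keeps that part, however large it becomes, inside a model that contains none of the points to be moved. For an earlier use of Chang's conjecture to find monochromatic rectangles in $\omega_2$, see Todorcevic \cite{todorcevic}.

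\section{Filling families}
\label{filling:section}

Let $\FF$ be an $\varepsilon$-filling family on $\kappa$. Color each tuple $(z_0,\ldots,z_m)$ by a number coding the finite set
\[
\big\{ I \subseteq \{0,\ldots,m\} \st \{z_i \st i \in I\} \in \FF \big\}.
\]
Designs for this coloring let us replace cardinality by a weighted sum in the definition of a filling family.

\begin{lemma}
\label{weight:lemma}
Suppose that $(a_0,\ldots,a_m)$ has a design with degrees $D_0,\ldots,D_m$. Then there is a set $I \subseteq \{0,\ldots,m\}$ such that $\{a_j \st j \in I\} \in \FF$ and
\[
\sum_{j \in I} \frac{1}{D_j} \geq \varepsilon \sum_{j \leq m} \frac{1}{D_j}.
\]
\end{lemma}

\begin{proof}
Let $(x^\sigma)_{\sigma \in \Sigma}$ be the design, and let $t = X_0 \cup \cdots \cup X_m$. Choose $s \subseteq t$ in $\FF$ with $|s| \geq \varepsilon |t|$, and put $I_\sigma = \{j \st x^\sigma_j \in s\}$. Each element of $s \cap X_j$ occurs in $D_j$ of the tuples, so
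\[
\sum_{\sigma \in \Sigma} \sum_{j \in I_\sigma} \frac{1}{D_j} = |s| \geq \varepsilon |t| = \varepsilon |\Sigma| \sum_{j \leq m} \frac{1}{D_j}.
\]
Hence some $I_\sigma$ satisfies the required inequality. Since $\FF$ is hereditary, it contains $\{x_j^\sigma \st j \in I_\sigma\}$. Since $x^\sigma$ has the same color as $a$, it also contains $\{a_j \st j \in I_\sigma\}$.
\end{proof}

For $A \subseteq \kappa$, let $K_A$ be the set of all homogeneous subsets of $A$. It is a closed, and hence compact, subspace of $2^A$. Say that $\FF$ is \emph{$\eta$-supported on $A$} if there is a Radon probability measure $\nu$ on $K_A$ such that
\[
\nu(\{H \in K_A \st a \in H\}) \geq \eta \quad \mbox{for every $a \in A$.}
\]
In other words, there is a random homogeneous set that contains each point of $A$ with probability at least $\eta$.

\begin{theorem}
\label{support:thm}
Let $\FF$ be an $\varepsilon$-filling family on $\kappa$.
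\begin{enumerate}
\item If $\CC(\kappa,\lambda)$ holds, then for every $\gamma < \lambda$, $\FF$ is $\varepsilon$-supported on a set of size $|\gamma|$. If $\kappa = \lambda^+$, the set can be taken to have order type $\gamma$.
\item If $\Fr(\kappa,\mu)$ holds, then $\FF$ is $\varepsilon/2$-supported on a set of size $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), let $A$ be the range of the sequence given by Theorem~\ref{design:thm}, and let $\eta = \varepsilon$. In case (2), let $A$ be given by Proposition~\ref{free:prop}, and let $\eta = \varepsilon/2$. We claim that for every nonempty finite $u \subseteq A$ and every assignment $w$ of positive integer weights to the elements of $u$, there is an $s \subseteq u$ in $\FF$ with $w(s) \geq \eta\, w(u)$.

In case (1), list $u$ as $a_0,\ldots,a_m$ in the order of the sequence, and apply Lemma~\ref{weight:lemma} with $D_j = \prod_{i \neq j} w(a_i)$. The numbers $1/D_j$ are proportional to the weights. In case (2), round each weight down to a power of two, $w'(a)$, and list $u$ so that $w'$ is nonincreasing. The degrees $D_j = w'(a_0)/w'(a_j)$ are allowed in Proposition~\ref{free:prop}, and the lemma gives an $s$ with
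\[
w(s) \geq w'(s) \geq \varepsilon\, w'(u) \geq (\varepsilon/2)\, w(u).
\]

The rest is the usual duality argument, as in \cite{kelley,ptak}. Since $u$ has finitely many subsets, the claim extends to nonnegative real weights by scaling and continuity. By the minimax theorem, there is a probability measure $\nu_u$ on the members of $\FF$ contained in $u$ under which each $a \in u$ is covered with probability at least $\eta$. View $\nu_u$ as a measure on $K_A$, and let $\nu$ be a weak$^*$ cluster point of the net $(\nu_u)$. The sets $\{H \st a \in H\}$ are clopen, so $\nu$ is as required.
\end{proof}

\begin{theorem}
\label{homogeneous:thm}
Let $\FF$ be an $\varepsilon$-filling family on $\kappa$, with $\varepsilon > 0$.
\begin{enumerate}
\item If $\CC(\kappa,\omega_1)$ or $\Fr(\kappa,\omega)$ holds, then $\FF$ has an infinite homogeneous set. The same is true if $\CC(\kappa,\lambda)$ holds for any regular uncountable $\lambda$.
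\item If $\kappa = \omega_2$ and Chang's conjecture holds, then $\FF$ has homogeneous sets of every countable order type.
\item Assume $\mathsf{MA}_{\aleph_1}$. If $\Fr(\kappa,\omega_1)$ holds, or $\CC(\kappa,\lambda)$ holds for some regular $\lambda \geq \omega_2$, then $\FF$ has an uncountable homogeneous set.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case, take $A$, $\eta$, and $\nu$ from Theorem~\ref{support:thm}, and write $E_a = \{H \in K_A \st a \in H\}$. We use the fact that if countably infinitely many Borel sets each have measure at least $\eta$, then so does the set of points that lie in infinitely many of them. For (1), apply this to the sets $E_a$, with $A$ countably infinite.

For (2), let $A$ have order type $\omega^\rho$, where $\rho$ is any countable ordinal. We show by induction on $\zeta$ that for each $B \subseteq A$ of order type $\omega^\zeta$, there is a Borel set of measure at least $\eta$ whose members all meet $B$ in a set of order type $\omega^\zeta$. For $\zeta = 0$, this is one of the sets $E_a$. Otherwise, split $B$ into consecutive intervals $B_0, B_1, \ldots$ of order types $\omega^{\zeta_0} \leq \omega^{\zeta_1} \leq \cdots$, with each $\zeta_n < \zeta$. The sum of any infinitely many of these types is $\omega^\zeta$. So it suffices to take the set of points that lie in infinitely many of the Borel sets obtained for the $B_n$. Taking $B = A$, we get a homogeneous set of order type $\omega^\rho$, and its initial segments are homogeneous as well.

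For (3), let $|A| = \aleph_1$. The Borel sets of positive measure satisfy the countable chain condition. Under $\mathsf{MA}_{\aleph_1}$, every uncountable family of conditions in a ccc partial order has an uncountable centered subfamily \cite[Chapter 16]{jech}. So there is an uncountable $B \subseteq A$ such that any finitely many of the sets $E_a$ with $a \in B$ have a common point. This says that $B$ is homogeneous.
\end{proof}

Both hypotheses are preserved by ccc forcing. Indeed, every finitary function from $\kappa$ to the ordinals in a ccc extension is covered, pointwise, by countably many such functions in the ground model. Note also that any cardinal above a Fremlin cardinal is Fremlin.

\begin{corollary}
\label{models:cor}
\begin{enumerate}
\item Chang's conjecture implies that $\aleph_2$ is a Fremlin cardinal, and remains one in every ccc extension. Martin's Maximum implies that $2^{\aleph_0}$ is a Fremlin cardinal.
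\item If $\kappa \to (\omega)^{<\omega}_2$, then $\kappa$ is a Fremlin cardinal in every ccc extension. In particular, the continuum is a Fremlin cardinal after adding $\kappa$ Cohen reals.
\item Relative to a huge cardinal, it is consistent that for every $\varepsilon > 0$, every $\varepsilon$-filling family on $\omega_3$ has an uncountable homogeneous set.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), Martin's Maximum implies both Chang's conjecture and $2^{\aleph_0} = \aleph_2$ \cite{fms}. For (2), the partition relation gives an infinite set of indiscernibles for any structure on $\kappa$ in a countable language \cite[Sections 7 and 9]{kanamori}. Such a set is free, since otherwise two different indiscernibles would both equal the value of one term at one tuple. So $\Fr(\kappa,\omega)$ holds. For (3), the principle $(\aleph_3,\aleph_2) \twoheadrightarrow (\aleph_2,\aleph_1)$ is consistent relative to a huge cardinal (see \cite{eh}), and $\mathsf{MA}_{\aleph_1}$ can then be added by ccc forcing.
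\end{proof}

By a theorem of Silver, Chang's conjecture is consistent relative to an $\omega_1$-Erd\H{o}s cardinal (see \cite[Section 8]{kanamori}), so that hypothesis is enough to make $\aleph_2$ a Fremlin cardinal. The hypothesis of (2) is weaker still, and is compatible with $V = L$.

\section{Metastable convergence theorems}
\label{convergence:section}

We now return to functions. Let $(f_i)_{i \in J}$ be a family of functions from a nonempty set $X$ to $[-1,1]$. A \emph{test} is a function $F$ that assigns to each finite $m \subseteq J$ a finite set $F(m) \subseteq J \setminus m$. Say that $M(F)$ is a \emph{uniform bound on the $\varepsilon$-metastable convergence of $(f_i)$ to $0$} if the following holds:
\begin{quote}
For every test $F$, $M(F)$ is a finite collection of finite subsets of $J$, and for every $x \in X$ there is an $m \in M(F)$ such that $|f_i(x)| < \varepsilon$ for all $i \in F(m)$.
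\end{quote}
This adapts the definition in the introduction to convergence along the cofinite filter; compare the treatment of nets in \cite{di}. Let $\FF_\varepsilon$ be the hereditary family of finite sets $s \subseteq J$ for which there is an $x$ with $|f_i(x)| \geq \varepsilon$ for all $i \in s$.

\begin{proposition}
\label{compact:prop}
There is a uniform bound on the $\varepsilon$-metastable convergence of $(f_i)$ to $0$ if and only if $\FF_\varepsilon$ is compact.
\end{proposition}

\begin{proof}
Suppose that $M$ is such a bound and that $H$ is an infinite homogeneous set. For each finite $m$, choose $i(m) \in H \setminus m$, and let $F(m) = \{i(m)\}$. The finite set $\{i(m) \st m \in M(F)\}$ belongs to $\FF_\varepsilon$, and any $x$ witnessing this violates the bound.

Conversely, suppose that the compact space $K_J$ of homogeneous sets consists of finite sets. Given a test $F$, the open sets $U_m = \{H \in K_J \st H \cap F(m) = \emptyset\}$ cover $K_J$, since $H \in U_H$. Let $M(F)$ index a finite subcover. For each $x$, the set $\{i \st |f_i(x)| \geq \varepsilon\}$ is homogeneous, so it lies in $U_m$ for some $m \in M(F)$.
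\end{proof}

A family $(v_i)$ in a Banach space is \emph{weakly null} if for every bounded linear functional $\varphi$ and every $\varepsilon > 0$, we have $|\varphi(v_i)| \geq \varepsilon$ for only finitely many $i$. The connection between filling families and Ces\`aro summability in the next proposition is well known (see \cite{dk}). We include a proof in the form we need.

\begin{proposition}
\label{cesaro:prop}
For an uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is a Fremlin cardinal.
\item If $(f_i)_{i < \kappa}$ has a uniform bound on its $\varepsilon$-metastable convergence to $0$ for every $\varepsilon > 0$, then there are distinct indices $i_0, i_1, \ldots$ such that
\[
\lim_{n \to \infty} \; \sup_{x \in X} \; \frac{1}{n} \sum_{l < n} |f_{i_l}(x)| = 0.
\]
\item For every weakly null family $(v_i)_{i < \kappa}$ in the unit ball of a Banach space, there are distinct indices $i_0,i_1,\ldots$ such that $\| \frac{1}{n} \sum_{l < n} v_{i_l} \|$ tends to $0$.
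\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and let $(f_i)$ be as in (2). Split $\kappa$ into disjoint sets $J_1,J_2,\ldots$ of size $\kappa$. By Proposition~\ref{compact:prop}, $\FF_{1/k}$ is compact, so it is not $1/k$-filling on any subset of $J_k$ of size $\kappa$. Every such subset therefore includes a nonempty finite set $t$ on which every member of $\FF_{1/k}$ has density less than $1/k$. For such a $t$,
\begin{equation}
\label{block:eq}
\sum_{i \in t} |f_i(x)| \leq 2|t|/k \quad \mbox{for every $x$.}
\end{equation}
By recursion we can choose uncountably many pairwise disjoint sets $t \subseteq J_k$ satisfying (\ref{block:eq}). Infinitely many of them have the same size, say $n_k$; call these the \emph{$k$-blocks}. Now list the elements of $n_2$ different $1$-blocks, then those of $2n_3$ different $2$-blocks, and in general those of $k n_{k+1}$ different $k$-blocks. Suppose an initial segment of length $n$ ends inside a $(k+1)$-block. Its incomplete block has at most $n_{k+1} \leq n/k$ elements. By (\ref{block:eq}), its complete blocks contribute $o(n)$ to the sum, uniformly in $x$. This proves (2).

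To derive (3) from (2), let $X$ be the unit ball of the dual space and let $f_i(\varphi) = |\varphi(v_i)|$. If $H$ is homogeneous for $\FF_\varepsilon$, then by weak$^*$ compactness there is a single $\varphi$ with $f_i(\varphi) \geq \varepsilon$ for all $i \in H$. So $H$ is finite, and Proposition~\ref{compact:prop} shows that (2) applies.

Finally, suppose that $\FF$ is a compact $\varepsilon$-filling family on $\kappa$. In $C(\FF)$, let $v_i$ be the characteristic function of $\{s \st i \in s\}$. Any sequence of these with distinct indices tends to $0$ pointwise, and hence weakly, by the dominated convergence theorem. So $(v_i)$ is weakly null. But each arithmetic mean has norm at least $\varepsilon$, so (3) fails.
\end{proof}

Combining this with Theorem~\ref{homogeneous:thm} gives a form of Egorov's theorem with no measure and no exceptional set, and a form of Mazur's theorem with equal weights.

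\begin{theorem}
\label{convergence:thm}
Assume Chang's conjecture. Then every family of $\aleph_2$ functions from a set to $[-1,1]$ that converges to $0$ with uniform metastable bounds includes a sequence, with distinct indices, whose Ces\`aro means converge to $0$ uniformly. Every bounded weakly null family of $\aleph_2$ vectors in a Banach space includes a sequence, with distinct indices, whose Ces\`aro means converge to $0$ in norm.
\end{theorem}

One cannot require, in addition, that every subsequence have the same property. By \cite{lat}, $\omega_2$ carries a compact hereditary family with arbitrarily large members inside every infinite set. By Ramsey's theorem and a diagonal argument, every infinite set has an infinite subset on which that family is $1/2$-filling. So a sequence as in Theorem~\ref{convergence:thm} cannot come from a homogeneous set of the usual kind. It depends on the exact proportions in which the parts of a design are mixed.

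\section{Final comments}

Our results give upper bounds on the strength of the statement that a given cardinal is Fremlin, and the method does not apply to $\omega_1$. We have no matching lower bounds. A filling family in $L$ is still filling in $V$, and its compactness is the well-foundedness of a tree, which is absolute. So a Fremlin cardinal remains Fremlin in $L$, and the question of strength is a question about $L$. Is the least Fremlin cardinal there the $\omega$-Erd\H{o}s cardinal?

The proof of Theorem~\ref{design:thm} suggests where the strength is used. At the $j$th coordinate, it places only $\prod_{i > j} D_i$ values of $y_j$ in a Chang model at one time. For a fixed number of values, the Erd\H{o}s--Rado theorem provides a substitute for Chang's conjecture at an accessible cardinal. But the degrees that are needed come from the weights in Pt\'ak's lemma, and those are determined only after the whole sequence $(a_\xi)$ has been chosen. The bounds in \cite{adr} reflect the same dependence: the number of indices required is found by a recursion along a well-founded tree, and cannot be read off in advance.

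Two more specific questions remain. Under $\mathsf{MA}_{\aleph_2}$, Todorcevic \cite{todorcevic} showed that Chang's conjecture is equivalent to a rectangular partition relation on $\omega_2$. Is it also equivalent, under that hypothesis, to the statement that $\aleph_2$ is Fremlin? And is it consistent that every $1/2$-filling family on $\omega_2$ has an uncountable homogeneous set? Our chain of Chang models cannot be continued for $\omega_1$ steps, since their intersections with $\omega_1$ increase and have to stay below a single countable ordinal.

\end{document}
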